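# The Capacity of Channels with Rare Deletions and Insertions, to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the binary InDel channel, which deletes each input bit with probability $d$, follows it by an extra bit with probability $i$, and otherwise leaves it alone. Venkataramanan, Tatikonda and Ramchandran gave a computable lower bound on its capacity. For small $\epsilon=d+i$, we give a new computable lower bound and prove that it is within $\exp(-c/(\epsilon\log(1/\epsilon)))$ of the capacity.

The main idea is to choose the output distribution first and then to invert the channel. The inverse is a signed kernel, but we show that it maps the chosen output distribution to a true input distribution. As a consequence, the capacity has an asymptotic expansion to every order in $\epsilon$, and we evaluate all terms larger than $\epsilon^2$. Even for the deletion channel, the expansion was previously known only through order $d^2$. A separate closed-form correction strictly improves the earlier lower bound at every noise level, whenever both deletions and complementary insertions occur.

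## I. Introduction

A binary word is sent through a channel that treats its bits independently. One of three things happens to a bit $a$:

- With probability $d$, it is lost.
- With probability $i$, it is followed by a second bit. This bit is $a$ (a *duplication*) with probability $\alpha$, and $\bar a=1-a$ (a *complementary insertion*) with probability $\bar\alpha=1-\alpha$.
- With probability $1-d-i$, it arrives unchanged.

This is the InDel channel of Venkataramanan, Tatikonda and Ramchandran [1]. It is a basic model of timing errors and of edits to a stored file, and it includes the deletion channel ($i=0$) and the insertion channels ($d=0$). We write $C=C(d,i,\alpha)$ for its capacity and $\epsilon=d+i$ for its total error probability.

The main result of [1], Theorem 4 there, bounds $C$ from below by estimating the information rate of a first-order Markov input. Rate is lost both in the choice of input and in the estimates, and no upper bound in [1] measures the loss.

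In this paper we start from the output. We construct a finite-memory output distribution that nearly satisfies the conditions for optimality, and prove that some input produces it exactly. The same distribution gives an upper bound. The two bounds nearly agree because, for almost all inputs, two plausible alignments of the input with the output meet after a short distance.

The contributions are the following.

1. Theorems 1 and 2 give a rate $R_L$, computed from the largest eigenvalue of a $4^L\times4^L$ matrix, with
$$R_L-2^{-L}\le C\le R_L+7e^{-L/20}.$$
Here $L$ may be as large as a constant times $1/(\epsilon\log(1/\epsilon))$. The gap is then smaller than every power of $\epsilon$, uniformly in the proportions of the three error types.

2. Theorem 3 gives an expansion of $C$ to all orders. For the deletion channel, $C-d\log d$ has an asymptotic power series with no further logarithms.

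3. Proposition 1 shows that symmetric first-order Markov inputs lose at least a constant times $\epsilon^2$, unless all errors are complementary insertions. Outside that case, Theorem 1 strictly improves every bound of [1] for small $\epsilon$.

4. Theorem 4 adds an explicit positive term to the bound of [1, Theorem 4] for all $d,i>0$ and $\alpha<1$. It needs no assumption that the noise is small.

### A. Related Work

*Low-Noise Expansions*: For the deletion channel, Kalai, Mitzenmacher and Sudan [4] found the leading loss of capacity. The closest work to ours is that of Kanoria and Montanari [3], who found the expansion through $d^2$ with error $O(d^{3-\delta})$ for every $\delta>0$. The program of computing such capacities as series is theirs. First-order expansions were given by Ramezani and Ardakani [5] for duplications, and by Tegin and Duman [6] for uniform insertions ($d=0$, $\alpha=1/2$). Our constant differs from the one stated in [6]; see Section VI-A. We know of no earlier expansion to all orders for any of these channels, and of no expansion with a matching converse when $d$ and $i$ are both positive.

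*Other Related Work*: Channels with deletions and duplications are treated in [7], [10]. Numerical bounds for the deletion channel were improved by Rubinstein and Con [8], and Papailiopoulos [9] has given a computer-assisted approximation within $0.0095$ bits for all $d$. We do not improve those numbers at moderate $d$. Kovačević [14] found exact capacities for certain sticky channels with unboundedly many repetitions, a class that excludes the present channel.

Several ingredients below are borrowed. Computing a capacity by inverting the channel matrix goes back to Muroga [11]. Cheraghchi [12] and Cheraghchi and Ribeiro [13] obtained upper bounds for repeat channels by solving optimality conditions for an output distribution. The entropy identity and the conditioning in Lemma 2 are standard; see [9], [10], [15]. The induction in Lemma 4 is modeled on proofs that a lattice-gas partition function does not vanish [16]. The exchange argument in Lemma 6 is a one-dimensional form of disagreement percolation [17].

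Section II sets up notation, and Section III explains the construction informally. Sections IV and V prove the lower and upper bounds, and Section VI derives the expansion. Section VII treats arbitrary noise levels, and Section VIII lists open questions.

## II. Preliminaries

*Notation*: Logarithms are natural and rates are in nats, unless bits are specified. The binary entropy function is $h$. We assume $0<\epsilon<1$.

All words are finite and binary. The empty word is $\varnothing$, the length of $x$ is $|x|$, and $x_j^k=x_j\cdots x_k$. The prefix of $x$ of length $\min(L,|x|)$ is $x_{[L]}$.

The input and output words are $X$ and $Y$, and the transition law is $W(y|x)$. The *edit pattern* $E=(E_1,E_2,\ldots)$ records what happens to each input letter. Its entries are i.i.d. with law $(d,i\alpha,i\bar\alpha,1-\epsilon)$, whose entropy is denoted by $H_E$. The first $j$ input letters produce $M_j$ output letters. The mean output length per input letter is $m=1-d+i$.

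**Fact 1** (Dobrushin [2]). *Let $C_n=\frac1n\max I(X;Y)$, where the maximum is over inputs of length $n$. Then $C_n\to C$.*

### A. Technical Lemmas

A function $f$ on words has *range $N$* if $f(\varnothing)=0$ and $f(y)=f(y_{[N]})$ for all $y$. Write $\|f\|=\sup|f|$, and define
$$\Sigma_f(y)=\sum_{j=1}^{|y|}f\big(y_j^{|y|}\big),\qquad Z_n(f)=\sum_{|y|=n}e^{\Sigma_f(y)},\qquad \Lambda(f)=\lim_{n\to\infty}\frac1n\log Z_n(f).\tag{1}$$
For real $f$ of range $N\ge2$, the number $e^{\Lambda(f)}$ is the Perron eigenvalue of a matrix indexed by $\{0,1\}^{N-1}$. This matrix has entry $e^{f(u)}$ in position $(u_2^N,u_1^{N-1})$ for each $u\in\{0,1\}^N$, and zeros elsewhere.

Let $\langle f\rangle$ be the average of $f$ over $\{0,1\}^N$. Let $\sigma(f,f')$ be the limit of $\frac1n\operatorname{Cov}(\Sigma_f,\Sigma_{f'})$ for a uniform word of length $n$.

**Lemma 1.** *Let $f,f'$ be real functions of range $N\ge2$.*

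*(a) $|\log Z_n(f)-n\Lambda(f)|\le2N\|f\|$ for all $n$.*

*(b) $\Lambda(0)=\log2$ and $|\Lambda(f)-\Lambda(f')|\le\|f-f'\|$.*

*(c) $\Lambda$ extends analytically to the complex functions of range $N$ and norm less than $1/(12N)$, where $|\Lambda-\log2|\le1$. Its first and second derivatives at $0$ are $\langle\cdot\rangle$ and $\sigma(\cdot,\cdot)$.*

*Proof:* See Appendix I-A.

For a fixed input word $x$, define
$$A(x)=H(E\mid Y,X=x),\qquad J(x)=H(E_1\mid Y,X=x),\qquad J_L(x)=J(x_{[L]}),$$
with $A(\varnothing)=J(\varnothing)=0$. Each value of $J_L$ is a finite sum over at most $4^L$ edit patterns.

**Lemma 2.** *We have $A=\Sigma_J$ and $0\le J_L\le J\le H_E$. If $|x|\ge L$, then $J_L(x)=H(E_1\mid Y,M_L,X=x)$. For any random input word with $\mathbf E|X|<\infty$,*
$$I(X;Y)=H(Y)-H_E\,\mathbf E|X|+\mathbf EA(X).\tag{2}$$

*Proof:* Fix $x$ of length $n$. Given $E_1$, knowing $Y$ is the same as knowing the output of $x_2^n$. The chain rule therefore gives $A(x)=J(x)+A(x_2^n)$.

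Knowing $(Y,M_L)$ is the same as knowing the outputs of $x_1^L$ and $x_{L+1}^n$ separately. The second of these is independent of $E_1^L$. This gives the formula for $J_L$, and hence $J_L\le J$.

Finally, $Y$ is a function of $(x,E)$, so $H(Y|X=x)=nH_E-A(x)$. This gives (2). ∎

## III. Coding Scheme

This section is informal, and the proofs do not depend on it.

The quantity $A(x)$ measures how often different edit patterns give the same output. For example, $0111$ becomes $01111$ if any of its three ones is duplicated, or if its zero receives a complementary insertion. By (2), a good input makes both $H(Y)$ and $A(X)$ large.

Suppose that $A(x)=\mathbf E[\Sigma_g(Y)\mid X=x]$ for a function $g$ of finite range. Then we would need to maximize $H(Y)+\mathbf E\Sigma_g(Y)$, which involves only the output. Over all output distributions, the maximum is $\Lambda(g)$ per output letter, and it is attained by weights proportional to $e^{\Sigma_g(y)}$. This suggests that $C\approx m\Lambda(g)-H_E$.

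Three things must be proved. The channel must be inverted to find $g$. The maximizing output distribution must come from a nonnegative input distribution. Finally, replacing $J$ by $J_L$ must cost little, even for an input designed to exploit the replacement.

## IV. Lower Bound

In this section and the next, $L$ is a positive integer satisfying
$$L\,(H_E+240\epsilon)\le\tfrac1{50}.\tag{3}$$
In particular, $H_E\le1/50$ and $L\epsilon\le1/12000$. Put $\kappa=30\epsilon$.

### A. Inverting the Channel

For a signed measure $p$ on words, let $\|p\|_s=\sum_w|p(w)|s^{|w|}$. Identify each word with its point mass, and multiply measures by concatenating words. Then $\|pp'\|_s\le\|p\|_s\|p'\|_s$.

**Lemma 3.** *There are signed measures $v_0,v_1$ with $\|v_a-a\|_4\le\kappa$ such that the kernel $V(\cdot|y)=v_{y_1}\cdots v_{y_{|y|}}$ satisfies*
$$\sum_yW(y|x)V(x'|y)=\mathbf 1_{\{x=x'\}},\qquad \sum_xV(x|y)W(y'|x)=\mathbf 1_{\{y=y'\}}.\tag{4}$$
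*Each $V(\cdot|y)$ has total mass one, and*
$$\sum_x|V(x|y)|\,s^{|x|}\le(s+\kappa)^{|y|}\qquad(0<s\le4).\tag{5}$$

*Proof:* For a pair $v=(v_0,v_1)$, put
$$\Phi_a(v)=\epsilon v_a-d\,\varnothing-i\alpha\,v_av_a-i\bar\alpha\,v_av_{\bar a}.$$
Let $s\in\{1,4\}$. On the set $\max_a\|v_a\|_s\le5$, we have $\|\Phi_a(v)\|_s\le30\epsilon$, and $\Phi$ has Lipschitz constant at most $11\epsilon$. Hence $v_a\mapsto a+\Phi_a(v)$ is a contraction of the ball $\max_a\|v_a-a\|_4\le1$. Its fixed point satisfies $\|v_a-a\|_4\le\kappa$, which gives (5).

The equation $v_a-\Phi_a(v)=a$ is the first identity in (4) for $x=a$. Taking products gives it for all $x$.

Applying the channel to a measure preserves products and does not increase $\|\cdot\|_1$. Let $u_a$ be the image of $v_a$, and let $\iota$ be the pair of one-letter words. Applying the channel to the fixed-point equation gives
$$u_a-\Phi_a(u)=W(\cdot|a)=\iota_a-\Phi_a(\iota).$$
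The Lipschitz bound for $s=1$ forces $u=\iota$. Taking products gives the second identity in (4). Summing that identity over $y'$ shows that the total mass is one. ∎

The proof gives a geometrically convergent iteration for computing $V$. When $i=0$, the kernel $V$ is the deletion kernel with the negative parameter $-d/(1-d)$.

The next lemma is the main step. It shows that every nearly uniform distribution with moderate memory is exactly a channel output.

**Lemma 4.** *Let $Q$ be a positive probability distribution on words, and let $N\ge2$. Suppose that $q(a,y)=Q(ay)/Q(y)$ depends only on the letter $a$ and on $y_{[N]}$. Suppose also that $|\log(2q(a,y))|\le\eta$ for all $a,y$, where*
$$N(\eta+40\kappa)\le\tfrac13 .$$
*Then $P(x)=\sum_yQ(y)V(x|y)$ is a probability distribution, and the input $P$ produces the output $Q$.*

*Proof:* See Appendix I-B.

### B. The Achievable Rate

For $\varphi$ of range $L$, define $\mathcal T\varphi$ by $\mathcal T\varphi(\varnothing)=0$ and
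$$\mathcal T\varphi(ay)=\sum_xV(x\mid y_{[2L]})F_a(x),\qquad F_a(x)=\sum_wV(w|a)\big[\Sigma_\varphi(wx)-\Sigma_\varphi(x)\big].\tag{6}$$
The map $\mathcal T$ is linear, and $\mathcal T\varphi$ has range $2L+1$.

**Lemma 5.** *We have $\|\mathcal T\varphi\|\le\frac32\|\varphi\|$. For every word $x$,*
$$\big|\mathbf E[\Sigma_{\mathcal T\varphi}(Y)\mid X=x]-\Sigma_\varphi(x)\big|\le8\|\varphi\|\,2^{-L}|x|.$$

*Proof:* See Appendix I-C.

Define
$$g=\mathcal TJ_L,\qquad R_L=(1-d+i)\,\Lambda(g)-H_E.\tag{7}$$
Since $\|J_L\|\le H_E\le1/50$, Lemma 5 gives
$$\|g\|\le\tfrac32H_E,\qquad \big|\mathbf E[\Sigma_g(Y)\mid X=x]-\Sigma_{J_L}(x)\big|\le2^{-L}|x|.\tag{8}$$

**Theorem 1.** *For all $(d,i,\alpha)$ and $L$ satisfying (3),*
$$C(d,i,\alpha)\ge R_L-2^{-L}.$$

*Proof:* Put $\lambda=e^{\Lambda(g)}$, and choose $e^{-H_E}<z<1$. Define a probability distribution on words by
$$Q(y)=\Xi^{-1}(z/\lambda)^{|y|}e^{\Sigma_g(y)}.$$
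The normalizing constant $\Xi$ is finite by Lemma 1(a). It is at least one, because of the empty word.

The ratio $Q(ay)/Q(y)=(z/\lambda)e^{g(ay)}$ depends only on $a$ and $y_{[2L]}$. By Lemma 1(b), (8) and (3), Lemma 4 applies with $N=2L$ and $\eta=5H_E$. Let $X$ be the resulting input word, and put $\ell=\mathbf E|X|=\mathbf E|Y|/m$. By Lemma 1(a), the law of $|Y|$ is within constant factors of a geometric law of ratio $z$. So $\ell$ is finite, and $\ell\to\infty$ as $z\uparrow1$.

Because $Y$ has law $Q$,
$$H(Y)\ge m\ell\,\Lambda(g)-\mathbf E\Sigma_g(Y).$$
By Lemma 2 and (8),
$$\mathbf EA(X)\ge\mathbf E\Sigma_{J_L}(X)\ge\mathbf E\Sigma_g(Y)-2^{-L}\ell.$$
Substituting both in (2) gives $I(X;Y)\ge\ell(R_L-2^{-L})$.

It remains to remove the random input length. For each $\delta>0$, Fact 1 gives a constant $K_\delta$ with $nC_n\le n(C+\delta)+K_\delta$ for all $n$. Therefore
$$I(X;Y)\le H(|X|)+I\big(X;Y\,\big|\,|X|\big)\le\log\big(e(\ell+1)\big)+\ell(C+\delta)+K_\delta.$$
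Divide by $\ell$, let $z\uparrow1$, and then let $\delta\downarrow0$. ∎

## V. Upper Bound

A finite window need not approximate $J(x)$ well for every input. In a long run, for example, the position of a deletion is uncertain throughout the run. The next lemma shows that such windows are exponentially rare.

**Lemma 6.** *There is a set $\mathcal B\subseteq\{0,1\}^L$ with $2^{-L}|\mathcal B|\le2^{1-L/3}$ such that, for every word $x$,*
$$J(x)\le J_L(x)+H_E\mathbf 1_{\{x_{[L]}\in\mathcal B\}}+5e^{-L/20}.$$

*Proof:* See Appendix II.

An input may use words of $\mathcal B$ often, but they then appear often in the output and reduce its entropy. The next lemma accounts for this. The additional function $f$ will be needed for Proposition 1.

**Lemma 7.** *Let $f$ be real, with range $2L+1$ and $\|f\|\le H_E/2$. Uniformly over input distributions on $\{0,1\}^n$,*
$$\frac1nI(X;Y)\le m\Lambda(g+f)-H_E-\frac1n\mathbf E\Sigma_f(Y)+7e^{-L/20}+O\Big(\frac{\log n}n\Big).$$

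*Proof:* Put $\beta(y)=2H_E\mathbf 1_{\{y_{[L]}\in\mathcal B\}}$. An occurrence of a word of $\mathcal B$ in the input is transmitted without edits with probability $(1-\epsilon)^L\ge1/2$. Distinct unedited occurrences give distinct occurrences in the output. Summing Lemma 6 over the suffixes of $x$ and using (8), we obtain
$$A(x)\le\mathbf E[\Sigma_{g+\beta}(Y)\mid X=x]+6ne^{-L/20}.\tag{9}$$

Put $\varphi=g+f$, so that $\|\varphi\|\le2H_E$. Apply the nonnegativity of relative entropy conditionally on $|Y|$, and then Lemma 1(a). This gives
$$H(Y)+\mathbf E\Sigma_{\varphi+\beta}(Y)\le\log(2n+1)+\mathbf E\log Z_{|Y|}(\varphi+\beta)\le mn\Lambda(\varphi+\beta)+O(\log n).\tag{10}$$

For $0\le s\le1$, consider the distribution on $\{0,1\}^k$ proportional to $e^{\Sigma_{\varphi+s\beta}}$. Changing $L$ consecutive letters affects at most $3L$ terms of the exponent, each by at most $8H_E$. The total change is at most $24LH_E<\log2$. Hence a given window belongs to $\mathcal B$ with probability at most $2\cdot2^{-L}|\mathcal B|$, and
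$$\frac{\partial}{\partial s}\log Z_k(\varphi+s\beta)\le8kH_E2^{-L/3}.$$
Integrating over $s$ and letting $k\to\infty$ gives $m\Lambda(\varphi+\beta)\le m\Lambda(\varphi)+2^{-L/3}$. Combine this with (2), (9) and (10). ∎

**Theorem 2.** *For all $(d,i,\alpha)$ and $L$ satisfying (3),*
$$C(d,i,\alpha)\le R_L+7e^{-L/20}.$$
*Moreover, there are absolute constants $c,\epsilon_0>0$ with the following property. If $\epsilon\le\epsilon_0$ and $L$ is the largest integer satisfying (3), then*
$$0\le C-(R_L-2^{-L})\le\exp\Big(-\frac{c}{\epsilon\log(1/\epsilon)}\Big).$$

*Proof:* Take $f=0$ in Lemma 7 and use Fact 1. The second statement follows from Theorem 1 and the inequality $H_E\le h(\epsilon)+\epsilon\log3$. ∎

## VI. Expansion of the Capacity

Fix a probability vector $\theta=(\theta_0,\theta_1,\theta_2)$, and let
$$(d,\ i\alpha,\ i\bar\alpha)=\epsilon\,(\theta_0,\theta_1,\theta_2),\qquad\tau=\epsilon\log(1/\epsilon).$$
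Then $H_E=h(\epsilon)+\epsilon H(\theta)$. Let $\mathcal V_K$ be the span of the functions $\epsilon^k(\log\epsilon)^j$ with $0\le2j\le k\le K$. Implied constants in this section and in Appendix III may depend on $K$ and $\theta$, but not on $L$ or $\epsilon$.

We first expand $R_L$, keeping track of the dependence on $L$.

**Lemma 8.** *For each $K\ge1$ there is a constant $B$ with the following property. For every $L\ge2$ there is $p_L\in\mathcal V_K$ such that, for $0<\epsilon\le L^{-B}$, condition (3) holds and*
$$|R_L+H_E-p_L(\epsilon)|\le L^B\tau^{K+1}.$$
*If $\theta_0\in\{0,1\}$, then $p_L$ is a polynomial in $\epsilon$.*

*Proof:* See Appendix III-A.

With the convention $0\log0=0$, define
$$\omega(r)=\theta_0\,r\log r+(r\theta_1+\theta_2)\log(r\theta_1+\theta_2)-r\theta_1\log\theta_1-\theta_2\log\theta_2.\tag{11}$$

**Theorem 3.** *For every $\theta$ there are constants $c_{kj}$ such that, for every $K$, as $\epsilon\downarrow0$,*
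$$C=-H_E+\sum_{k=0}^K\sum_{j=0}^{\lfloor k/2\rfloor}c_{kj}\,\epsilon^k(\log\epsilon)^j+O\big(\epsilon^{K+1}|\log\epsilon|^{\lfloor(K+1)/2\rfloor}\big).$$
*If $d=0$ or $i=0$, then $c_{kj}=0$ for all $j\ge1$, and the remainder is $O(\epsilon^{K+1})$. In all cases,*
$$C=(1-d+i)\log2-H_E+\epsilon\sum_{r\ge1}2^{-r-1}\omega(r)+2(1+\alpha)\,d\,i\,\log\frac1\epsilon+O(\epsilon^2).\tag{12}$$

*Proof:* Fix $K\ge1$, and put $t_L=\exp(-L/(20(K+1)))$. For large $L$ we have $t_L\le L^{-B}$. Theorems 1 and 2 and Lemma 8 then give
$$|C+H_E-p_L(\epsilon)|\le L^{O(1)}t_L^{K+1}\qquad(0<\epsilon\le t_L).\tag{13}$$

The function $s\mapsto(p_L-p_{L+1})(t_{L+1}s)$ belongs to $\mathcal V_K$. By (13), its absolute value on $[1/2,1]$ is at most $L^{O(1)}t_L^{K+1}$. All norms on $\mathcal V_K$ are equivalent, so its coefficients satisfy a bound of the same form. Substituting $s=\epsilon/t_{L+1}$ shows that the coefficient of $\epsilon^k(\log\epsilon)^j$ in $p_L-p_{L+1}$ has absolute value at most $L^{O(1)}t_L^{K+1-k}$.

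These bounds are summable in $L$, because $k\le K$. So each coefficient of $p_L$ converges to a limit $c_{kj}$, with error at most $L^{O(1)}t_L^{K+1-k}$.

Given a small $\epsilon$, choose $L$ with $t_{L+1}<\epsilon\le t_L$. Then (13) gives the expansion with remainder $\epsilon^{K+1}|\log\epsilon|^{O(1)}$. The coefficients of such an expansion are unique, so they do not depend on $K$. Using $K+1$ in place of $K$ gives the stated remainder. The claim for $d=0$ or $i=0$ follows from the last part of Lemma 8.

The coefficients in (12) are evaluated in Appendix III-B. ∎

The proof also gives a way to compute every coefficient, as an exponentially convergent limit of Taylor coefficients of the functions $\Psi_L$ in Appendix III-A. The term $di\log(1/\epsilon)$ in (12) comes from a deletion and an insertion that cancel each other.

### A. Comparison with Earlier Bounds

Let $s_0=\sum_{r\ge1}2^{-r-1}r\log_2r\approx1.28853$. For the following three channels, (12) reads $C=1+\epsilon\log_2\epsilon+G\epsilon+O(\epsilon^2)$ in bits.

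| Channel | $G$ |
|---|---|
| Deletions ($i=0$) | $s_0-1-\log_2e\approx-1.1542$ |
| Duplications ($d=0$, $\alpha=1$) | $s_0+1-\log_2e\approx0.8458$ |
| Uniform insertions ($d=0$, $\alpha=1/2$) | $s_0-\log_2e\approx-0.1542$ |

The first two are the known values [3], [5]. For the third, [6] states
$$-\log_2e+\tfrac12s_0+\tfrac12\sum_{r\ge1}(r+1)2^{-r}h_2\big(\tfrac1{r+1}\big)\approx0.4901,$$
where $h_2=h/\log2$. Theorem 3 is incompatible with this value. The two formulas agree if the last term is multiplied by $1/2$, which is the number of runs per bit of a uniform input.

All the bounds of [1] use a symmetric first-order Markov input, with $\Pr(X_{j+1}=X_j)=\gamma$. The next result shows that no sharper analysis of these inputs can reach the rate of Theorem 1.

**Proposition 1.** *If $\theta_2<1$, there is $c_\theta>0$ such that, for all sufficiently small $\epsilon$, every symmetric first-order Markov input satisfies*
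$$\limsup_{n\to\infty}\frac1nI(X_1^n;Y)\le C-c_\theta\,\epsilon^2.$$

*Proof:* See Appendix III-C.

## VII. A Bound for All Noise Levels

We now drop condition (3) and refine the analysis of [1] directly. There, the channel is written as a deletion channel followed by an independent insertion channel with insertion probability $i/(1-d)$. The input is Markov with parameter $\gamma$. The variable $T_j$ indicates that $Y_j$ is a complementary insertion, and $S_j$ counts the input runs completely deleted between $Y_{j-1}$ and $Y_j$.

Let $B(\gamma)$ denote the expression maximized in [1, Theorem 4], so that the theorem reads $C\ge\max_\gamma B(\gamma)$. We use two results from that paper.

First, [1, Lemmas 15–18] give the following inequality, once we retain the slack from the conditioning step in the proof of Lemma 16:
$$C\ge B(\gamma)+m\Big[\lim_{j\to\infty}H(S_j\mid Y_{j-1},Y_j,T_j)-\limsup_{k\to\infty}\frac1kH(S_1^k\mid T_1^k,Y_1^k)\Big].\tag{14}$$

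Second, by [1, Propositions 3 and 4], two consecutive surviving input bits are equal with probability $q$. An odd number of runs is deleted between them with probability $\rho$, and this happens only if they are equal. Here
$$q=\frac{\gamma+d-2\gamma d}{1+d-2\gamma d},\qquad\rho=\frac{(1-q)(1-\gamma)d}{1-\gamma d}.$$
Put $\nu=i\bar\alpha/(1-d)$ and $w=(1-\nu)(1-q)+\nu q$.

**Theorem 4.** *For all $(d,i,\alpha)$ with $d+i<1$ and all $0<\gamma<1$,*
$$C\ge B(\gamma)+\Delta(\gamma),\qquad\Delta(\gamma)=(1-d)\Big[w\,h\Big(\frac{\nu\rho}w\Big)-\nu q\,h\Big(\frac\rho q\Big)\Big].$$
*If $d,i>0$ and $\alpha<1$, then $\Delta(\gamma)>0$ for every $\gamma$.*

*Proof:* In the chain rule for $H(S_1^k|T_1^k,Y_1^k)$, keep $T_{j-1}$ in the conditioning together with $(Y_{j-1},Y_j,T_j)$. This shows that the bracket in (14) is at least
$$\liminf_{j\to\infty}I(S_j;T_{j-1}\mid Y_{j-1},Y_j,T_j).$$
We bound this from below by replacing $S_j$ with its parity and keeping only the event $\{T_j=0,\ Y_j\ne Y_{j-1}\}$. On this event, $Y_j$ is a surviving input bit.

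In the limit, $Y_j$ is a surviving bit with probability $(1-d)/m$. Given this, the event occurs in two ways:

- With probability $(1-\nu)(1-q)$, we have $T_{j-1}=0$ and the last two surviving bits differ. Then $S_j$ is even.
- With probability $\nu q$, we have $T_{j-1}=1$ and the last two surviving bits are equal. Then $S_j$ is odd with conditional probability $\rho/q$.

These probabilities are symmetric in the value of $Y_j$. The event therefore contributes $\Delta(\gamma)/m$ to the mutual information.

For $s>0$, the function $t\mapsto t\,h(s/t)$ is strictly increasing on $t\ge s$. Taking $s=\nu\rho$ and using $w>\nu q$ proves positivity. ∎

When $\epsilon\to0$ with $\theta_0\theta_2>0$ and $\gamma\to1/2$, the gain is $\Delta=(\frac14+o(1))\,d\,i\bar\alpha\log(1/\epsilon)$.

## VIII. Discussion

At low noise, the optimization over inputs can be replaced by an unconstrained optimization over outputs, at a cost smaller than every power of $\epsilon$. Several questions remain.

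*Moderate Noise*: The constants in (3) were chosen to keep the proofs short, and Theorems 1 and 2 apply only at very small $\epsilon$. The construction of the input requires only that the inverse series converge and that $P$ be nonnegative. A computer-assisted version of Lemma 4 might extend it to practical error rates.

*Convergence*: Theorem 3 gives an asymptotic series. We do not know whether it converges, or whether the logarithm in the exponent of Theorem 2 can be removed.

*Other Channels*: We expect the method to extend to substitutions and to larger alphabets. The parity argument in Appendix III-A fails with substitutions, so more powers of $\log\epsilon$ may appear.

## Appendix I. Lower Bound

### A. Proof of Lemma 1

We have $|\Sigma_f(uv)-\Sigma_f(u)-\Sigma_f(v)|\le2N\|f\|$. So $\log Z_n+2N\|f\|$ is subadditive and $\log Z_n-2N\|f\|$ is superadditive, which gives (a). Part (b) is immediate from (1).

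For (c), let $\mathcal L_f$ be one half of the matrix described after (1), acting on vectors with the supremum norm. The matrix $\mathcal L_0$ is stochastic, and $\mathcal L_0^{N-1}$ is the averaging projection $\Pi$. On the circle $|z-1|=1/(2N)$,
$$(z-\mathcal L_0)^{-1}=\frac{\Pi}{z-1}+\sum_{k=0}^{N-2}z^{-k-1}\mathcal L_0^k(I-\Pi),$$
and this has norm at most $6N$.

If $\|f\|<1/(12N)$, then $\|\mathcal L_f-\mathcal L_0\|\le2\|f\|<1/(6N)$. So the circle never meets the spectrum of $\mathcal L_f$. It therefore encloses exactly one eigenvalue, which is simple and analytic in $f$. By (b), this eigenvalue equals $e^{\Lambda(f)}/2$ when $f$ is real. Taking its logarithm gives the extension and the bound.

The formulas for the derivatives are the standard ones: the first two derivatives of the pressure are the mean and the asymptotic covariance under the equilibrium measure [18, Ch. 4]. At $f=0$, that measure is uniform. ∎

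### B. Proof of Lemma 4

Put $\xi=\eta+40\kappa$, so that $\xi\le1/6$ and $e^\xi\le2$. Fix a word $x$ of length $n$. For $0\le j\le n$, define
$$f_j(u)=2^j\sum_y\frac{Q(yu)}{Q(u)}V(x_1^j\mid y).$$
By (5), $|V(x_1^j|y)|\le4^j3^{-|y|}$. Also $\sum_{|y|=k}Q(yu)/Q(u)\le e^{\eta k}\le2^k$. So the series converges absolutely, and $f_j$ is bounded.

The value $f_j(u)$ depends only on $u_{[N]}$, and $P(x)=Q(\varnothing)2^{-n}f_n(\varnothing)$. Put $\overline f_j=\sup_u|f_j(u)|$ and $\underline f_j=\inf_uf_j(u)$.

Separate the last letter $a$ of $y$, and write $v_a=a+(v_a-a)$. This gives
$$f_0(u)=1+r_0(u),\qquad f_j(u)=2q(x_j,u)f_{j-1}(x_ju)+r_j(u)\quad(j\ge1),\tag{15}$$
where
$$r_j(u)=\sum_aq(a,u)\sum_{k=0}^j2^k\,(v_a-a)(x_{j-k+1}^j)\,f_{j-k}(au).$$
Since $\|v_a-a\|_4\le\kappa$ and $\sum_aq(a,u)\le2$,
$$|r_j(u)|\le2\kappa\max_{0\le k\le j}2^{-k}\overline f_{j-k}.\tag{16}$$

We prove by induction that, for all $u$,
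$$e^{-\xi}\le f_0(u)\le e^\xi,\qquad e^{-\xi}\le\frac{f_j(u)}{f_{j-1}(x_ju)}\le e^\xi\quad(j\ge1).\tag{17}$$
For $j=0$, (15) and (16) give $\overline f_0\le2$ and then $|f_0-1|\le4\kappa$, which suffices.

Suppose that (17) holds for all indices $l<j$. Then each such $f_l$ is positive, and $\underline f_l\ge\underline f_{l-1}/2$ when $l\ge1$.

If $l\ge N$, applying (17) $N$ times puts $f_l(u)$ within a factor $e^{N\xi}$ of $f_{l-N}(x_{l-N+1}^lu)$, which does not depend on $u$. If $l<N$, then $f_l(u)$ is within the same factor of $1$. In both cases,
$$\overline f_l\le e^{2/3}\underline f_l\le2\underline f_l.$$
It follows that $2^{-k}\overline f_{j-k}\le\underline f_{j-1}$ for $1\le k\le j$. Now (15) and (16) give
$$\overline f_j\le4\underline f_{j-1}+2\kappa\max\big(\overline f_j,\underline f_{j-1}\big),$$
so $\overline f_j\le5\underline f_{j-1}$. Using (16) again, we get $|r_j(u)|\le10\kappa f_{j-1}(x_ju)$. The ratio in (17) therefore lies in
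$$[e^{-\eta}-10\kappa,\ e^\eta+10\kappa]\subseteq[e^{-\xi},e^\xi].$$
This completes the induction and shows that $P(x)>0$.

It remains to identify the output. Since $\|W(\cdot|a)\|_{1/4}\le1/4+\epsilon$, we have $W(y'|x)\le4^{|y'|}(1/4+\epsilon)^{|x|}$. By (5),
$$\sum_{y,x}Q(y)\,|V(x|y)|\,W(y'|x)\le4^{|y'|}\sum_yQ(y)\big(\tfrac14+\epsilon+\kappa\big)^{|y|}<\infty.$$
We may therefore exchange the sums, and (4) gives $\sum_xP(x)W(y'|x)=Q(y')$. All terms on the left are nonnegative, so summing over $y'$ gives $\sum_xP(x)=1$. ∎

### C. Proof of Lemma 5

The difference $\Sigma_\varphi(wx)-\Sigma_\varphi(x)$ is a sum of $|w|$ values of $\varphi$, and depends on $x$ only through $x_{[L]}$. Hence $F_a(x)$ depends only on $x_{[L]}$, and $|F_a|\le(1+\kappa)\|\varphi\|$. By (5) and (3),
$$\|\mathcal T\varphi\|\le(1+\kappa)^{2L+1}\|\varphi\|\le\tfrac32\|\varphi\|.$$

Put $G(y)=\sum_xV(x|y)\Sigma_\varphi(x)$. Then $G(\varnothing)=0$, and (4) gives $\mathbf E[G(Y)|X=x]=\Sigma_\varphi(x)$. Since $v_a$ has total mass one,
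$$G(ay)-G(y)=\sum_xV(x|y)F_a(x).$$
Appending a letter $b$ to $y$ changes the right side by
$$\sum_{x,w}V(x|y)V(w|b)\big[F_a(xw)-F_a(x)\big].$$
Only words with $|x|<L$ contribute. By (5) with $s=1/4$, we have $\sum_{|x|<L}|V(x|y)|\le4^L3^{-|y|}$. Summing the changes caused by all letters after the first $2L$ gives
$$|G(ay)-G(y)-\mathcal T\varphi(ay)|\le2(1+\kappa)^2\|\varphi\|\sum_{k\ge2L}4^L3^{-k}\le4\|\varphi\|2^{-L}.$$
Thus $|G(y)-\Sigma_{\mathcal T\varphi}(y)|\le4\|\varphi\|2^{-L}|y|$. Take expectations and use $|Y|\le2|x|$. ∎

## Appendix II. Upper Bound

### Proof of Lemma 6

Put $K=L/40$. Call an edit pattern of length $L$ *light* if it has at most $K$ edits. Call two patterns $e,e'$ *separated* if $M_j(e)\ne M_j(e')$ for all $1\le j\le L$. Let $\mathcal B$ consist of the words $u\in\{0,1\}^L$ for which some separated pair of light patterns gives two outputs, one of which is a prefix of the other.

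*The size of $\mathcal B$.* Fix a separated pair of light patterns. Both outputs have at least $L-K$ letters. From the positions common to the two outputs, discard the first position and every position that holds an inserted letter under either pattern. At least $L-3K-1$ positions remain.

A remaining position $t$ holds $u_s$ under $e$ and $u_{s'}$ under $e'$, where
$$t=M_{s-1}(e)+1=M_{s'-1}(e')+1.$$
Separation and $t>1$ imply $s\ne s'$. Both $s$ and $s'$ increase strictly with $t$, and hence so does $\max(s,s')$. The equations $u_s=u_{s'}$ are therefore linearly independent over the binary field. They hold for a fraction at most $2^{-(L-3K-1)}$ of all words.

The number of light patterns is at most
$$\sum_{k\le K}\binom Lk3^k\le120^K\big(1+\tfrac1{40}\big)^L\le2^{9K}.$$
A union bound over pairs gives $2^{-L}|\mathcal B|\le2^{21K-L+1}\le2^{1-L/3}$.

*The entropy bound.* If $|x|<L$, then $J(x)=J_L(x)$. If $x_{[L]}\in\mathcal B$, then $J\le H_E$ suffices. So fix $x$ with $|x|\ge L$ and $x_{[L]}\notin\mathcal B$.

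Given $Y$, draw $E'$ from the conditional law of $E$, independently of $E$. Both patterns have the prior law of the edits. A pair $(e,e')$ with common output $y$ has probability $\Pr(e)\Pr(e')/W(y|x)$.

Let $\mathcal N$ be the event that the first $L$ entries of $E$ and $E'$ are separated, and put $p=\Pr(\mathcal N)$. On $\mathcal N$, at least one of these two prefixes is not light. A Chernoff bound and $\epsilon\le1/12000$ give
$$p\le2(40e\epsilon)^{L/40}\le2e^{-L/10}.$$

Outside $\mathcal N$, let $j\in[1,L]$ be the first index with $M_j(E)=M_j(E')$, and exchange the entries of the two patterns after position $j$. On $\mathcal N$, do nothing. This operation is an involution. It preserves the common output and the product of the prior probabilities, so it preserves the joint law.

Let $\tilde E$ be the new first pattern, and put $\tilde M=M_L(\tilde E)$ and $M'=M_L(E')$. Then $\tilde E_1=E_1$, and $\tilde M=M'$ outside $\mathcal N$. Lemma 2 gives $J_L(x)=H(E_1|Y,\tilde M)$. Conditional independence gives $J(x)=H(E_1|Y,M')$. Hence
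$$J(x)-J_L(x)\le I(E_1;\tilde M,\mathbf 1_{\mathcal N}\mid Y,M')\le h(p)+p\log4\le3\sqrt p\le5e^{-L/20}.\qquad∎$$

## Appendix III. Expansion of the Capacity

### A. Proof of Lemma 8

Below, $B_1$ and $B_2$ are sufficiently large constants depending on $K$ and $\theta$. Since $L\ge2$, constant factors can be absorbed into powers of $L$.

*Expanding $J_L$.* Fix a word $u$ with $1\le|u|\le L$. Let $\pi(y,e)$ be the probability that $u$ undergoes at most $K$ edits, the output is $y$, and $E_1=e$. Put $\pi(y)=\sum_e\pi(y,e)$.

More than $K$ edits occur with probability $p\le(L\epsilon)^{K+1}$. Conditioning on whether this happens gives
$$\Big|J(u)-\sum_{y,e}\pi(y,e)\log\frac{\pi(y)}{\pi(y,e)}\Big|\le h(p)+p\log4.\tag{18}$$
The sum has at most $(3L+1)^K$ nonzero terms. In each of them,
$$\pi(y,e)=\sum_{k\le K}n_k\,\epsilon^k(1-\epsilon)^{|u|-k}.$$
The numbers $n_k$ do not depend on $\epsilon$. Each nonzero $n_k$ lies in $[\theta_{\min}^K,L^K]$, where $\theta_{\min}$ is the smallest positive entry of $\theta$. The probability $\pi(y)$ has the same form.

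Let $k_1$ and $k_0$ be the orders of vanishing of $\pi(y,e)$ and $\pi(y)$ at $\epsilon=0$. On the complex disc $|\epsilon|\le L^{-B_1}$, each of these polynomials equals its lowest monomial times a factor within $1/2$ of one. So the corresponding term of (18) is
$$\pi(y,e)\big[-(k_1-k_0)\log\epsilon+\chi(\epsilon)\big],$$
where $\chi$ is analytic and $O(\log L)$ on the disc.

Each edit changes the length by exactly one. So $k_1-k_0$ is even, and it is zero if $\theta_0\in\{0,1\}$. In particular, $\log\epsilon$ appears only in terms with $k_1\ge2$. The only term with $k_1=0$ comes from the unedited word, and for that term $\chi(0)=0$.

We thus obtain functions $\varphi_0(\cdot\,;\epsilon)$ and $\varphi_1(\cdot\,;\epsilon)$ of range $L$ such that
$$\|J_L-\varphi_0-(\epsilon^2\log\epsilon)\varphi_1\|\le L^{B_1}\tau^{K+1}\qquad(0<\epsilon\le L^{-B_1}).\tag{19}$$
Both are analytic in $\epsilon$, bounded by $L^{B_1}$ on the disc, and real for real $\epsilon$. Moreover, $\varphi_0(\cdot\,;0)=0$, and $\varphi_1=0$ if $\theta_0\in\{0,1\}$.

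*Expanding $R_L$.* The contraction in Lemma 3 and the norm bound in Lemma 5 remain valid for complex $\epsilon$ with $L|\epsilon|\le1/12000$. The fixed point is a uniform limit of polynomials in $\epsilon$. Hence the map $\mathcal T=\mathcal T_\epsilon$ in (6) is analytic on this disc and has norm at most $3/2$. Also $\mathcal T_0\varphi=\varphi$. Define
$$\Psi_L(\epsilon,\zeta)=\big(1+(1-2\theta_0)\epsilon\big)\,\Lambda\big(\mathcal T_\epsilon(\varphi_0+\zeta\varphi_1)\big).\tag{20}$$
By the Schwarz lemma, $\|\varphi_0\|\le L^{2B_1}|\epsilon|$. Lemma 1(c) then shows that $\Psi_L$ is analytic and bounded by $4$ on $|\epsilon|,|\zeta|\le L^{-B_2}$.

Now let $0<\epsilon\le L^{-B}$, with $B$ large enough that (3) holds, $\epsilon\le1/e$, and $\tau\le\frac12L^{-B_2}$. By (19) and Lemma 1(b),
$$R_L+H_E=\Psi_L(\epsilon,\epsilon^2\log\epsilon)+O(L^{B_1}\tau^{K+1}).$$
The function $s\mapsto\Psi_L(s\epsilon/\tau,\ s^2\epsilon^2\log\epsilon/\tau^2)$ is analytic and bounded by $4$ on $|s|\le L^{-B_2}$. Evaluate its Taylor polynomial of degree $K$ at $s=\tau$. The result is an element $p_L(\epsilon)$ of $\mathcal V_K$, whose coefficients are Taylor coefficients of $\Psi_L$ at the origin. By Cauchy's estimate, the remainder is $O((L^{B_2}\tau)^{K+1})$. Increasing $B$ completes the proof. ∎

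### B. Proof of (12)

Let $a_1(x)$ and $a_2(x)$ be the coefficients of $\epsilon$ and $\epsilon^2\log\epsilon$ in
$$A(x)=\sum_e\Pr(e)\log\frac{W(e(x)|x)}{\Pr(e)},\tag{21}$$
where $e(x)$ is the output produced by the pattern $e$. Let $\bar a_1(n)$ and $\bar a_2(n)$ be their averages over $\{0,1\}^n$.

Take $K\ge2$. By (20), Lemma 1(c) and the identity $J(u)=A(u)-A(u_2^{|u|})$, the coefficients of $1$, $\epsilon$ and $\epsilon^2\log\epsilon$ in $p_L$ are
$$\log2,\qquad(1-2\theta_0)\log2+\bar a_1(L)-\bar a_1(L-1),\qquad\bar a_2(L)-\bar a_2(L-1).$$
We have shown that these converge as $L\to\infty$. By Cesàro averaging, it suffices to find the limits of $\bar a_1(n)/n$ and $\bar a_2(n)/n$. In a uniform word, runs of length $r$ have density $2^{-r-1}$ per letter.

*The coefficient of $\epsilon$.* Only patterns with exactly one edit contribute. Two single deletions give the same output exactly when they lie in the same run. Two single insertions with the same output must place their inserted letters in the same run of that output. So each input run of length $r$ gives two classes of patterns with a common output:

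- There are $r$ deletions that shorten the run, each of weight $\theta_0$.
- There are $r$ duplications that lengthen it, each of weight $\theta_1$. A complementary insertion after the preceding letter, of weight $\theta_2$, gives the same output.

All other single edits have outputs that no other single edit produces. By (21), the run contributes $\omega(r)$ to $a_1(x)$. The only exception is the first run, which has no preceding letter. Hence $\bar a_1(n)/n\to\sum_r2^{-r-1}\omega(r)$.

*The coefficient of $\epsilon^2\log\epsilon$.* A pattern contributes only if it has two edits and its output can also be produced with fewer edits. By parity, this means that its output is $x$. It then contributes $-2$ times its weight.

Such a pattern has one deletion and one insertion, and it shifts the letters between them by one place. It returns $x$ exactly when those letters, the deleted letter and the inserted letter are all equal. In other words, it shortens and lengthens the same run.

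For a run of length $r$ other than the first, these patterns have total weight $r(r-1)\theta_0\theta_1+r\theta_0\theta_2$. Since $\sum_rr2^{-r-1}=1$ and $\sum_rr(r-1)2^{-r-1}=2$, we obtain
$$c_{21}=-2\theta_0(2\theta_1+\theta_2).$$
Finally, $\epsilon^2\theta_0(2\theta_1+\theta_2)=(1+\alpha)\,d\,i$, which gives (12). ∎

### C. Proof of Proposition 1

The information rate is at most $h(\gamma)\le\log2-(2\gamma-1)^2/2$, while $C=\log2-O(\tau)$. So we may assume that $|2\gamma-1|=O(\sqrt\tau)$. Take $L=\lceil(\log\epsilon)^2\rceil$. For small $\epsilon$, condition (3) holds and $R_L=C+o(\epsilon^2)$.

Let $f(y)=(-1)^{y_1+y_7}$ if $|y|\ge7$, and let $f(y)=0$ otherwise. Output letters at distance six come from input letters at distance at least three. Conditioning on the edit pattern gives
$$\tfrac1n|\mathbf E\Sigma_f(Y)|\le2|2\gamma-1|^3=o(\epsilon).$$
For a fixed real $s$, apply Lemma 7 to $s\epsilon f$. This is allowed because $\epsilon=o(H_E)$. It shows that the information rate is at most
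$$m\Lambda(g+s\epsilon f)-H_E+o(\epsilon^2).\tag{22}$$

Put $\psi(y)=a_1(y)-a_1(y_2^{|y|})$ and $\psi_L(y)=\psi(y_{[L]})$. By (19) and the analyticity of $\mathcal T_\epsilon$, we have $\|g-\epsilon\psi_L\|\le L^{O(1)}\tau^2$. Also $\langle f\rangle=0$ and $\sigma(f,f)=1$. Lemma 1(c) and Cauchy's estimates give
$$\Lambda(g+s\epsilon f)-\Lambda(g)=\epsilon^2\big[s\,\sigma(\psi_L,f)+s^2/2\big]+o(\epsilon^2).\tag{23}$$

We now find the limit of $\sigma(\psi_L,f)$. By Appendix III-B, $\psi(y)$ depends only on $y_1$ and the first run of $y_2^{|y|}$. If that run has length $r$, then $\psi$ and $\psi_L$ are $O(r^2)$, and they are equal when $r<L-1$. Given this letter and this run inside a uniform word, only $O(r)$ terms of $\Sigma_f$ have a nonzero conditional mean. Since $\Sigma_\psi=a_1$,
$$\sigma(\psi_L,f)=\sigma_*+O(L^32^{-L}),\qquad\sigma_*=\lim_{n\to\infty}\tfrac1n\mathbf E[a_1\Sigma_f],$$
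where the expectation is over a uniform word of length $n$.

Set $\omega(0)=\omega(-1)=0$ and $D(l)=\omega(l)-2\omega(l-1)+\omega(l-2)$. Apart from the correction for the first run, $a_1(x)$ is the sum of $D(l)$ over all constant blocks of $x$, where $l$ is the length of the block.

The indicator that a given block is constant has covariance $2^{1-l}$ with $(-1)^{x_j+x_{j+6}}$ if both positions lie in the block. Otherwise the covariance is zero. Hence
$$\sigma_*=\sum_{l\ge7}(l-6)\,2^{1-l}D(l).$$
When $\theta_2<1$, the function $\omega$ in (11) is strictly convex, so $\sigma_*>0$. Taking $s=-\sigma_*$ in (22) and (23) bounds the information rate by $C-\frac12\sigma_*^2\epsilon^2+o(\epsilon^2)$, uniformly in the remaining values of $\gamma$. ∎
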